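# A short proof of the transport equation for polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen proved that the polarization of a Lagrangian solution of a system of real principal type satisfies a geometric transport equation, generalizing the scalar formula of Duistermaat and Hörmander. We give a short algebraic proof which does not assume the scalar formula. An operator whose symbol vanishes on the Lagrangian is written as a sum of anticommutators plus a remainder of lower order. The anticommutators give exactly the Lie derivative of half-densities, and the remainder gives exactly the subprincipal symbol.

## 1. The theorem

Let $X$ be an $n$-manifold with a torsion-free connection, whose Christoffel symbols are $\Gamma^k_{jl}$. Let $E\to X$ be a complex vector bundle with a connection, written $\partial_j+\omega_j$ in a local frame. The bundle $\mathcal E=E\otimes\Omega^{1/2}$ of $E$-valued half-densities carries the induced connection.

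We write $\partial_j=\partial/\partial x^j$ and $\partial^j=\partial/\partial\xi_j$, and we sum over repeated indices. Pseudodifferential operators are classical and properly supported. Fix a closed conic Lagrangian submanifold $\Lambda\subset T^*X\setminus0$, and let $I^\mu=I^\mu(X,\Lambda;\mathcal E)$ be the space of Lagrangian distributions of order $\mu$. The principal symbol $\sigma(A)$ of $A\in I^\mu$ is a half-density on $\Lambda$ with values in the pullback of $E$, tensored with the Maslov bundle. As in [Ha], principal symbols are assumed homogeneous.

We recall the definitions of [Ha]. The *geometric symbol* $p^\nabla\sim p+p_1+\cdots$ of $P\in\Psi^m(X;\mathcal E)$, with terms of degrees $m,m-1,\dots$, is defined by requiring that, modulo a smoothing operator,

$$
Pu(x)=(2\pi)^{-n}\int_{T_x^*X}\int_{T_xX}e^{-i\xi v}\,p^\nabla(x,\xi)\,\chi(x,y)\,\tau_{x\leftarrow y}u(y)\,dv\,d\xi,\qquad y=\exp_xv. \tag{1}
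$$

Here $\tau$ is parallel transport along geodesics, and $\chi$ is a cutoff equal to $1$ near the diagonal. If $P$ is given on $E$ and transferred to $\mathcal E$ by a parallel half-density, as in [Ha, §4], formula (1) is unchanged.

The vertical and horizontal derivatives of an $\operatorname{End}E$-valued symbol are

$$
\mathcal V^jf=\partial^jf,\qquad \mathcal H_jf=\partial_jf+\Gamma^k_{jl}\,\xi_k\,\partial^lf+[\omega_j,f]. \tag{2}
$$

Assume that in a conic neighbourhood of each point of $\Lambda$ there are a smooth $\operatorname{End}E$-valued $\tilde p$ and a smooth real $q$, homogeneous of degrees $1-m$ and $1$, such that

$$
\tilde p\,p=q\operatorname{Id},\qquad q|_\Lambda=0. \tag{3}
$$

The Hamilton field $H=\partial^jq\,\partial_j-\partial_jq\,\partial^j$ is then tangent to $\Lambda$. Put

$$
p_s=\tilde p\,p_1-i\,\mathcal V^j\tilde p\;\mathcal H_jp+\tfrac i2(\mathcal V^j\mathcal H_jq)\operatorname{Id}.
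$$

For a section $e$ of the pullback of $E$ and a half-density $\nu$ on $\Lambda$, put $D_H(e\otimes\nu)=\nabla_He\otimes\nu+e\otimes\mathcal L_H\nu$, where $\mathcal L$ is the Lie derivative. In a frame of $E$, with $\mathcal L_H$ acting on each component, this reads

$$
D_H=\mathcal L_H+(\partial^jq)\,\omega_j. \tag{4}
$$

The Maslov bundle has locally constant transition functions and is suppressed.

**Theorem** (Hansen [Ha, Theorem 6.1]). *Assume (3). Let $A\in I^\mu$ have principal symbol $a$, and suppose that $PA\in I^{\mu+m-1}$, with principal symbol $b$. Then*

$$
pa=0\qquad\text{and}\qquad i^{-1}D_Ha+p_sa=\tilde p\,b .
$$

Hansen assumes that $P$ is of real principal type with Hamilton field $H=H_q$, and that $\Lambda\subset\operatorname{Char}P$. Then (3) holds by definition, with $\tilde p$ the smooth extension of $qp^{-1}$. So the statement above contains his theorem in full. We do not use that $dq\ne0$, that $H$ is non-radial, or that $\ker p$ has constant dimension.

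## 2. Previous results, and what is new

The scalar formula is due to Duistermaat and Hörmander [DH]; the standard reference is [H4, Theorem 25.2.4]. The standard proof applies the operator to an oscillatory integral, divides the symbol by the defining functions of $\Lambda$, and integrates by parts. It then computes the divergence of $H$ on $\Lambda$ in order to split the result into a Lie derivative and a subprincipal term.

Islam and Strohmaier [IS] give a version for bundles when the principal symbol is scalar. Hansen and Röhrig [HR, Theorem 3.1] treat systems of real principal type in coordinates, without connections. Emmrich and Weinstein [EW] give a geometric treatment of the related multicomponent WKB problem.

Hansen's proof of the theorem carries out the standard computation inside Sharafutdinov's geometric calculus [Sh]. For this it needs:

- a two-term stationary phase expansion of the operators (1) ([Ha, Proposition 4.2]);
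- the composition formula for geometric symbols ([Ha, Proposition 4.3]);
- an estimate for the holonomy of small loops ([Ha, Lemma 3.1]), used to differentiate parallel-transported amplitudes;
- a computation that collects the Christoffel terms and cancels the second derivatives of the generating function of $\Lambda$.

**What is new here is the proof**, which needs none of these four steps. It makes two changes.

1. The oscillatory integral computation is replaced by the operator identity (10). There is no integration by parts and no divergence to compute, and second derivatives of the generating function never occur. This simplifies the proof already in the scalar case.
2. The connections are removed, one base point at a time, by normal coordinates and a radial frame. Normal coordinates need not be adapted to $\Lambda$, but the proof never needs both properties in the same chart.

Several ingredients are borrowed. Multiplication by an operator with symbol $\tilde p$ is Dencker's device [De], also used in [Ha]. Adapted charts, the operators $Z^j$ below, and division by their symbols come from [H4, §§25.1–25.2]. That symmetric ordering produces the half-density correction is familiar from the Weyl algebra; see for example [BGKP, §2]. I have not found these ingredients combined into the proof below.

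## 3. Background

We use three textbook facts. None of them concerns the symbol of a product whose leading term vanishes.

**(A) Pseudodifferential calculus** [H3, §18.1]. Choose a chart and a frame $(e_k)$ of $E$, and trivialize $\mathcal E$ by $e_k\otimes|dx|^{1/2}$. An operator $S$ then has an ordinary left symbol $s+s'+\cdots$. A prime will always denote this second homogeneous term. The first two terms of the symbol of $ST$ are

$$
st\qquad\text{and}\qquad st'+s't-i\,\partial^js\,\partial_jt. \tag{5}
$$

The ordinary subprincipal symbol is

$$
\operatorname{sub}S=s'+\tfrac i2\,\partial_j\partial^js .
$$

For a fixed frame of $E$, it does not depend on the chart ([H3, Theorem 18.1.33], applied to each matrix entry).

**(B) The local definition of $\sigma$** ([H3, Theorem 21.2.16], [H4, §25.1]). Near any point of $\Lambda$ there is a chart of $X$, called *adapted*, in which
$$\Lambda=\{x^j=\partial^j\Theta(\xi),\ j=1,\dots,n\},$$
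with $\Theta$ real and homogeneous of degree $1$. Thus the $\xi_j$ are coordinates on $\Lambda$. Microlocally, the elements of $I^\mu$ are exactly the distributions with Fourier transform

$$
\hat A=(2\pi)^{n/4}e^{-i\Theta}\alpha,
$$

where $\alpha(\xi)$ is a vector of symbols of order $\mu-n/4$. The symbol $\sigma(A)$ is the leading part of $\alpha\,|d\xi|^{1/2}$.

**(C) The product rule** [H4, §§25.1–25.2]. An operator $S\in\Psi^k$ maps $I^\mu$ into $I^{\mu+k}$, and $\sigma(SA)=s|_\Lambda\,\sigma(A)$.

For completeness, Section 5 gives short proofs of the chart independence in (A) and of the formula in (C).

## 4. The proof

Write $S\bullet T=\frac12(ST+TS)$. The proof rests on two observations about this product.

First, for scalar operators,

$$
\operatorname{sub}(S\bullet T)=s\operatorname{sub}T+t\operatorname{sub}S. \tag{6}
$$

Indeed, the term $-\frac i2(\partial^js\,\partial_jt+\partial^jt\,\partial_js)$ supplied by (5) cancels the cross terms of $\frac i2\partial_j\partial^j(st)$.

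Second, the Lie derivative of half-densities is itself a sum of anticommutators. For a vector field $V=V_j(\xi)\partial^j$,

$$
\mathcal L_V\big(\alpha|d\xi|^{1/2}\big)
=\big(V\alpha+\tfrac12(\partial^jV_j)\alpha\big)|d\xi|^{1/2}
=\tfrac12\big(V_j\partial^j\alpha+\partial^j(V_j\alpha)\big)|d\xi|^{1/2}. \tag{7}
$$

**Lemma 1.** *Let $Q\in\Psi^k(X;\mathcal E)$ have principal symbol $q\operatorname{Id}$, where $q$ is real and vanishes on $\Lambda$. Let $A\in I^\mu$ have principal symbol $a$. Then $QA\in I^{\mu+k-1}$, and in every local frame of $E$,*

$$
\sigma(QA)=i^{-1}\mathcal L_{H_q}a+(\operatorname{sub}Q)\,a. \tag{8}
$$

*Proof.* Fix the frame and work microlocally near a point of $\Lambda$. No term of (8) depends on the chart, so we may take an adapted one. We omit the factor $|d\xi|^{1/2}$ from symbols.

Let $Z^j=x^j-(\partial^j\Theta)(D)$. Its full symbol is $z^j=x^j-\partial^j\Theta(\xi)$, so $\operatorname{sub}Z^j=0$. On the Fourier side, $Z^j$ acts by
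$$(i\partial^j-\partial^j\Theta)(e^{-i\Theta}\alpha)=e^{-i\Theta}\,i\partial^j\alpha .$$
By (B), for every order $r$ and every $U\in I^r$,

$$
Z^jU\in I^{r-1},\qquad \sigma(Z^jU)=i\,\partial^j\sigma(U). \tag{9}
$$

Since $q$ vanishes on $\Lambda=\{z=0\}$, Taylor's formula in $x$ gives $q=q_jz^j$, with $q_j$ homogeneous of degree $k$. On $\Lambda$ we have $H_q\xi_j=-\partial_jq=-q_j$. So $H_q|_\Lambda=-q_j\partial^j$ in the coordinates $\xi$ of $\Lambda$.

Choose scalar operators $Q_j$ with principal symbols $q_j$, and define $R$ by

$$
Q=(Q_j\bullet Z^j)\operatorname{Id}+R. \tag{10}
$$

The symbols of degree $k$ cancel, so $R\in\Psi^{k-1}$. By (6), the principal symbol of $R$ is $\operatorname{sub}Q-z^j(\operatorname{sub}Q_j)\operatorname{Id}$. On $\Lambda$ this equals $\operatorname{sub}Q$.

Apply (10) to $A$. By (C) and (9), each of $Q_jZ^jA$, $Z^jQ_jA$ and $RA$ lies in $I^{\mu+k-1}$. With $q_j$ restricted to $\Lambda$ and regarded as a function of $\xi$, the same two rules give

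$$
\sigma(QA)=\tfrac i2\big(q_j\,\partial^ja+\partial^j(q_ja)\big)+(\operatorname{sub}Q)\,a .
$$

By (7) with $V_j=-q_j$, the first term is $i^{-1}\mathcal L_{H_q}a$. ∎

For the trivial line bundle, Lemma 1 is the Duistermaat–Hörmander formula.

**Lemma 2.** *Let $x_0\in X$. Take normal coordinates centred at $x_0$, and a frame of $E$ that is parallel along the geodesics from $x_0$. Then at all points over $x_0$,*

$$
\mathcal H_jp=\partial_jp,\qquad \mathcal V^j\mathcal H_jq=\partial^j\partial_jq,\qquad D_Ha=\mathcal L_Ha,\qquad p_1=p'.
$$

*Proof.* With these choices $\Gamma$ and $\omega$ vanish at $x_0$. They do not depend on $\xi$, so (2) and (4) give the first three identities.

In our coordinates $\exp_{x_0}v=v$. The frame of $E$ is radially parallel, so $\chi(x_0,y)\tau_{x_0\leftarrow y}$ is multiplication by a scalar function $f(v)$, which comes from the cutoff and the transport of $|dx|^{1/2}$. We have $f(0)=1$, and $df(0)=0$ because $\Gamma(x_0)=0$. Definition (1) now says that, up to a smoothing term,

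$$
Pu(0)=\big(p^\nabla(x_0,D)(fu)\big)(0).
$$

Taking for $u$ a cut-off plane wave, we see that $P$ and $p^\nabla(x_0,D)\circ f$ have the same left symbol expansion at $x=0$. By (5),
$$p'=p_1f(0)-i\,\partial^jp\;\partial_jf(0)=p_1\quad\text{over }x_0.\qquad∎$$

**Proof of the theorem.** By (C), $pa$ is the symbol of $PA$ as an element of $I^{\mu+m}$. Since $PA\in I^{\mu+m-1}$, we have $pa=0$.

Fix $\gamma=(x_0,\xi_0)\in\Lambda$. Multiply $\tilde p$ and $q$ by a real conic cutoff equal to $1$ near $\gamma$, so that (3) holds globally. Choose $\tilde P\in\Psi^{1-m}$ with principal symbol $\tilde p$, and put $Q=\tilde PP$. Then $Q\in\Psi^1$ has principal symbol $q\operatorname{Id}$. Applying (C) to $\tilde P$ and $PA$ shows that $QA\in I^\mu$ has symbol $\tilde p\,b$.

The equation to be proved does not depend on a chart or a frame, so we may check it at $\gamma$ using those of Lemma 2. By (5) and Lemma 2, at $\gamma$,

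$$
\operatorname{sub}Q=\tilde p\,p'+\tilde p'\,p-i\,\partial^j\tilde p\;\partial_jp+\tfrac i2(\partial_j\partial^jq)\operatorname{Id}=p_s+\tilde p'\,p .
$$

Lemma 1 in this frame, together with $pa=0$, therefore gives at $\gamma$

$$
\tilde p\,b=i^{-1}\mathcal L_Ha+(p_s+\tilde p'p)\,a=i^{-1}D_Ha+p_sa .
$$

Since $\gamma$ was arbitrary, the theorem follows. ∎

## 5. The two background rules

The proof is complete. We add short derivations of two of the quoted rules, to show that no difficulty has been moved into them. Neither derivation uses Lemma 1 or the theorem.

**The formula in (C).** We assume only (B) and the mapping property $\Psi^kI^\mu\subset I^{\mu+k}$. Recall that (9) follows from (B) alone. In an adapted chart, Taylor's formula gives $s=s_\Lambda(\xi)+s_jz^j$, where $s_\Lambda=s|_\Lambda$. Hence
$$S=s_\Lambda(D)+S_jZ^j+R,\qquad S_j\in\Psi^k,\quad R\in\Psi^{k-1}.$$
The first term multiplies $\alpha$ by $s_\Lambda$. By (9) and the mapping property, the other terms map $I^\mu$ into $I^{\mu+k-1}$. So $\sigma(SA)=s_\Lambda\sigma(A)$.

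**Chart independence of $\operatorname{sub}S$.** It suffices to treat a scalar operator $S$ of order $k$ on half-densities. In a chart $x$, put $w(S)=s+\operatorname{sub}S$, and keep only the two top degrees in products. For a vector field $V$ and a function $f$ on $X$,

$$
w(S\bullet T)=w(S)\,w(T),\qquad w(-i\mathcal L_V)=\xi_lV^l,\qquad w\big(i[S,f]\big)=\partial^lw(S)\,\partial_lf .
$$

The first identity is (6). The second holds because $-i\mathcal L_V$ has full symbol $\xi_lV^l-\frac i2\partial_lV^l$. For the third, the composition formula, taken one term further than in (5), gives the two leading terms of $i[S,f]$ as
$$\partial^ls\,\partial_lf\qquad\text{and}\qquad\partial^ls'\,\partial_lf-\tfrac i2\,\partial^l\partial^rs\,\partial_l\partial_rf .$$
On adding $\frac i2\partial_r\partial^r(\partial^ls\,\partial_lf)$ to the second term, the second derivatives of $f$ cancel, leaving $\partial^l(\operatorname{sub}S)\,\partial_lf$.

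Now fix a reference chart $y$, and put $N=(-i\mathcal L_{\partial/\partial y^j})\bullet i[S,y^j]$. The three identities, the chain rule and Euler's identity give

$$
w(N)=\xi_l\,\partial^lw(S)=k\,s+(k-1)\operatorname{sub}S .
$$

So $kS-N$ has order $k-1$ and principal symbol $\operatorname{sub}S$. This operator is defined without reference to the chart $x$. Hence $\operatorname{sub}S$ is the same in all charts.
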